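\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\setlist{itemsep=1pt,topsep=2pt}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\thr}{\mathrm{Thr}}
\newcommand{\Ack}{\mathrm{Ack}}

\title{Testing Configuration Stability under All\\ Two-Dimensional Threshold Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many queries are needed to test whether a configuration on a two-dimensional torus is stable under a threshold rule. Nakar and Ron gave an $O(1/\eps^2)$-query tester for the Threshold-2 rule and left the Majority rule open. For Threshold-2 we give a one-sided error tester with $O(\eps^{-1}\log(1/\eps))$ queries. We also show that $O(1/\eps)$ queries do not suffice: every tester needs $\Omega(\eps^{-1}\alpha(1/\eps))$ queries, where $\alpha$ is the inverse Ackermann function. For Majority we give a one-sided error tester with $2^{\mathrm{poly}(1/\eps)}$ queries. Hence stability under each of the five threshold rules is testable with a number of queries that does not depend on the size of the torus.
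\end{abstract}

\section{Introduction}

Threshold rules are among the simplest cellular automata with nontrivial behavior. We consider them on the torus $\Z_m\times\Z_n$, where $m,n\ge5$, and write $N=mn$. Let $\Gamma(v)$ be the set of four cells adjacent to a cell $v$. For $1\le b\le5$, the Threshold-$b$ rule maps a configuration $\sigma:\Z_m\times\Z_n\to\{0,1\}$ to the configuration $\thr_b(\sigma)$ that equals $1$ at $v$ exactly when $\sigma$ has at least $b$ ones in $\Gamma(v)\cup\{v\}$. Every trajectory ends in a cycle of length at most two~\cite{GO}. The configurations on these cycles, which satisfy $\thr_b^2(\sigma)=\sigma$, are called \emph{stable}.

A configuration is \emph{$\eps$-far} from being stable if it differs from every stable configuration on more than $\eps N$ cells. A \emph{tester} queries cells of $\sigma$. It must accept stable configurations and reject $\eps$-far ones, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a stable configuration.

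Nakar and Ron~\cite{NR} introduced this problem. Thresholds 1 and 5 are trivial, and Threshold-4 is Threshold-2 with the two states exchanged. Their main theorem is a one-sided error tester for Threshold-2 with $O(1/\eps^2)$ queries. Two questions remain. What is the right dependence on $\eps$? And can stability under Threshold-3, the Majority rule, be tested with a number of queries independent of $m$ and $n$? The second is the open problem of~\cite{NR}.

\subsection{Our results}

We answer the first question up to a logarithmic factor.

\begin{theorem}\label{thm:two}
Stability under the Threshold-2 rule, and hence under the Threshold-4 rule, has a one-sided error tester with query complexity $O(\eps^{-1}\log(1/\eps))$.
\end{theorem}

It is natural to expect the true answer to be $\Theta(1/\eps)$. This is false. Let $\alpha$ be the inverse Ackermann function, defined in Appendix~\ref{sec:lower}.

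\begin{theorem}\label{thm:lower}
For all sufficiently small $\eps$, and all $m,n$ sufficiently large in terms of $\eps$, every tester for stability under the Threshold-2 rule makes $\Omega(\eps^{-1}\alpha(1/\eps))$ queries. This holds even for adaptive testers with two-sided error.
\end{theorem}

The answer to the second question is positive.

\begin{theorem}\label{thm:maj}
Stability under the Majority rule has a one-sided error tester with query complexity $2^{O(\eps^{-5}\log(1/\eps))}$.
\end{theorem}

We do not close the gap between $\alpha(1/\eps)$ and $\log(1/\eps)$. Nor do we know whether $\mathrm{poly}(1/\eps)$ queries suffice for Majority. We count only queries, and make no claim about running time.

\subsubsection{The double cover}

It is convenient to turn cycles of length two into fixed points.

\begin{definition}[double cover]
The graph $G$ has two vertices $(v,0)$ and $(v,1)$ \emph{over} each cell $v$, called \emph{partners}. The neighbors of $(v,t)$ are the vertices $(u,1-t)$ with $u\in\Gamma(v)\cup\{v\}$. Thus a vertex has its partner, two horizontal neighbors and two vertical neighbors. In a $0/1$ coloring of $G$, a vertex is \emph{violated} if its color is not the one that the rule assigns to the colors of its five neighbors. An \emph{equilibrium} is a coloring with no violated vertex.
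\end{definition}

Given $\sigma$, put $\chi_\sigma(v,0)=\sigma(v)$ and $\chi_\sigma(v,1)=\thr_b(\sigma)(v)$. Each value of $\chi_\sigma$ costs at most five queries. If $\sigma$ is stable, then $\chi_\sigma$ is an equilibrium. Conversely, if $\chi$ is an equilibrium, then $\chi(\cdot,0)$ is stable. So, to show that $\sigma$ is not $\eps$-far, it suffices to find an equilibrium that differs from $\chi_\sigma$ over at most $\eps N$ cells.

\subsubsection{Majority rule structural result}

Over a rectangle that does not wrap around, $G$ consists of two copies of the grid joined by the partner edges: the vertex $((i,j),t)$ lies in layer $t+i+j \bmod 2$. We write a coloring of the rectangle as a \emph{pattern}, with one letter for each cell. The \emph{fixed} letters $0$ and $1$ mean that both vertices have that color. The \emph{toggling} letters $P$ and $Q$ mean that only the vertex in layer $0$, respectively layer $1$, has color $1$.

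A \emph{wall} is a pair of adjacent cells lettered $P$ and $Q$. This notion does not depend on how the layers are named. Under Majority, a vertex is violated exactly when it has at least three neighbors of the other color.

\begin{definition}[legal pattern, sealed set]
A pattern is \emph{legal} if it has no wall and every vertex has at most two neighbors of the other color inside the rectangle. A colored set of vertices is \emph{sealed} if each of its vertices has at least three neighbors of its own color in the set.
\end{definition}

A sealed set needs no support from outside. In an equilibrium, walls extend all the way around the torus. Our structural result says that, up to a small error, they are the only obstacle to cutting a configuration into independent bounded pieces.

\begin{proposition}\label{prop:seal}
Let $1/\delta\ge2$ be an integer and let $H=100\,\delta^{-2\delta^{-5}}$. For every legal $H\times H$ pattern there are disjoint sealed sets over the square that reproduce the pattern on all but $O(\delta H^2)$ cells.
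\end{proposition}

\subsection{An overview of the testing algorithms and their analysis}

\noindent\textbf{Threshold-2.}
Stable configurations consist of well-separated rectangles. The tester of~\cite{NR} samples $\Theta(1/\eps)$ cells and spends $\Theta(1/\eps)$ queries on the rectangle around each. We instead split the torus recursively along separators, and let a cell inspect its rectangle only inside the region whose separator contains it. Inspecting a region of side $s$ costs $O(s)$, but only an $O(1/s)$ fraction of its cells lie on its separator. Hence each of the $O(\log(1/\eps))$ levels costs $O(1)$ queries per sample.

\smallskip\noindent\textbf{Majority.}
Here one cannot simply erase grid lines, because a thin stripe that is cut may unravel along its whole length. We use the fact that duplicating a row preserves legality. This lets us extend a rectangle row by row while simplifying its boundary. Certain short words, called seeds, allow the simplification to start, and it then spreads at constant speed. Every $100\times100$ legal square contains a horizontal or a vertical seed. At a suitable scale the seeds are spread evenly along rows or columns, and thin rectangles can be sealed within small margins. Narrow bands between walls leave no room for this, and we test them as one-dimensional objects.

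\smallskip\noindent\textbf{The lower bound.}
We hide holes in squares of unknown size. To tell a hole from a legitimate empty square, a tester must make two queries at a distance between the size of the hole and the size of the square. Learning the scale accurately takes many queries in one place, and these are wasted if the holes are small.

\subsection{Related Work}

Testing stability grew out of the testing of dynamic environments~\cite{GR}. To our knowledge, the bound of~\cite{NR} has not been improved before. For Majority, the best previous bound comes from Ben-Eliezer's tester for general local properties~\cite{BE}, and is linear in the side length. Several of our ingredients come from~\cite{NR}: the rectangular structure under Threshold-2, the test of the bounding box of a cross, the consistency tests for wraparound lines, and the rigidity of walls (their zebras). We prove what we need of these.

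Berman, Murzabulatov, Raskhodnikova and Ristache~\cite{BMRR} use a hierarchy of grids to test connectedness of images, and our Threshold-2 analysis follows the same principle. Our test for bands combines the hierarchy of repairable intervals of~\cite{BE} with a connectivity argument of the kind used for regular languages~\cite{AKNS}. Lemma~\ref{lem:extend} is a standard fact about internal partitions of graphs~\cite{BL}. Ackermann-type recursions are familiar from lower bounds for range queries~\cite{Yao}.

Majority dynamics on two-layer slabs were studied in~\cite{DKNS}, and the distance from noisy tilings to exact ones in~\cite{GS}. Montealegre and R\'ios-Wilson~\cite{MR} recently proved that predicting the two-dimensional Majority rule is P-complete. Their ``stability'' problem asks whether a given cell ever changes, and is different from ours.

\section{Testing configuration stability under the Threshold-2 rule}\label{sec:two}

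In this section $A$ is the set of vertices to which $\chi_\sigma$ gives color $1$. A cell is \emph{occupied} if $A$ has a vertex over it. Distances between vertices are measured in $G$. A \emph{rectangle} is a product of two cyclic intervals, each of which may be a whole cycle.

\subsection{Closed sets}

A set of vertices is \emph{closed} if no vertex outside it has two neighbors in it. Equilibria are exactly the closed sets that induce a subgraph of minimum degree at least $2$. The following facts are immediate.
\begin{itemize}
\item Intersections of closed sets are closed.
\item The components of a closed set are closed and are at distance at least $3$ from one another. Conversely, a union of closed sets at pairwise distance at least $3$ is closed.
\item The set of all vertices over a set of rows is closed if the omitted rows form intervals of length at least $2$. The same holds for columns.
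\end{itemize}

\begin{claim}\label{cl:box}
Let $C$ be connected and closed. The cells under $C$ form a rectangle $R$. Every horizontal or vertical edge over $R$ with one end in $C$ has both ends in $C$. Consequently, $C$ has one vertex over every cell of $R$, or two vertices over every cell of $R$.
\end{claim}
\begin{proof}
Let $xy$ be such an edge, with $x\in C$. If $y\notin C$, then the partner of $y$ is in $C$, so $y$ has two neighbors in $C$, a contradiction. This argument applies to any two adjacent cells under $C$. Hence, if three cells of a $2\times2$ square lie under $C$, there is a path of $C$ over them, and closedness puts the fourth cell under $C$ too. Now take a maximal rectangle of cells under $C$. If another cell under $C$ were adjacent to one of its sides, the last property would extend the rectangle along that whole side.
\end{proof}

\subsection{Separators and the box test}

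Let $\delta=\eps/c$ for a sufficiently large constant $c$, and let $k=\lceil1/\delta\rceil$. \emph{Discard} $\lfloor m/k\rfloor$ evenly spaced pairs of adjacent rows and $\lfloor n/k\rfloor$ evenly spaced pairs of adjacent columns. At most $4\delta N$ cells are discarded. The rest form rectangles with sides at most $2k$, which are the top \emph{regions}.

We split regions recursively. Let $D$ be a region whose longer side has length $s$. Its \emph{separator} consists of two adjacent lines across that side. They are taken in the middle, or at a fixed place if the side is a whole cycle. If $s\le2$, the separator is all of $D$. What remains of $D$ forms at most two new regions.

The recursion has depth $O(\log k)$. Two regions are either nested or at distance at least $3$, and the set of vertices over a region is closed. Each undiscarded cell $v$ lies in the separator of exactly one region $D(v)$. Let $s(v)$ be the length of the longer side of $D(v)$. The separator of $D$ has at most $2|D|/s$ cells, so summing level by level gives
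\begin{equation}\label{eq:cost}
\sum_v s(v)=O(N\log k).
\end{equation}

\begin{definition}[box of a cell]
Let $v$ be occupied and undiscarded. Its \emph{cross} consists of the maximal horizontal and vertical runs of occupied cells through $v$ inside $D(v)$. Let $R_v$ be the rectangle they span. Let $B_v$ be the set of vertices reachable from the vertices of $A$ over $v$ by horizontal and vertical edges over $R_v$. A cell of $R_v$ is \emph{wrong} if $A$ and $B_v$ differ over it. The \emph{frame} of $v$ consists of the cross and the cells of $R_v$ that have a neighbor outside $R_v$. It is connected.
\end{definition}

\begin{algorithm}[box test at $v$]
Pass if $v$ is unoccupied or discarded. Otherwise reject if one of the following occurs:
\begin{enumerate}[label=(\alph*)]
\item $B_v$ is not closed;
\item a cell of the frame is wrong;
\item $A$ has a vertex over $D(v)\setminus R_v$ within distance $2$ of $B_v$;
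\item one of $s(v)$ independent uniform cells of $R_v$ is wrong.
\end{enumerate}
\end{algorithm}

The test makes $O(s(v))$ queries. If $A$ is closed, then so is its part over $D(v)$. By Claim~\ref{cl:box}, the component of that part over $v$ is exactly $B_v$, and the test passes.

\subsection{Wraparound lines}

A \emph{horizontal track} is a cycle of $G$ formed by horizontal edges. A vertex $x$ is a \emph{row vertex} if the vertices of $A$ within distance $2$ of $x$ are exactly the five vertices of the horizontal path centered at $x$. Vertical tracks and \emph{column vertices} are defined in the same way.

Suppose that $A$ is an equilibrium and $x$ is a row vertex. By Claim~\ref{cl:box}, the component of $x$ has one vertex over each cell of a rectangle of height $1$. Its minimum degree is $2$, so it is the whole horizontal track of $x$. Hence every vertex of that track is a row vertex. Moreover, there is no column vertex, since the two tracks would be distinct components with vertices over a common cell.

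\subsection{The testing algorithm}

\begin{algorithm}[tester for Threshold-2]\label{alg:two}
Repeat the following steps $\lceil10/\delta\rceil$ times, and accept if none rejects.
\begin{enumerate}
\item Run the box test at a uniform cell.
\item Choose a uniform vertex $x$. Reject if it is violated.
\item Choose a uniform vertex $x'$ on the horizontal track of $x$. Reject if exactly one of $x,x'$ is a row vertex. Do the same with the vertical track and column vertices.
\item Reject if the vertices $x$ chosen so far include both a row vertex and a column vertex.
\end{enumerate}
\end{algorithm}

We have seen that a stable configuration is never rejected. By~\eqref{eq:cost}, the expected number of queries is $O(\eps^{-1}\log(1/\eps))$ on every input.

\subsection{Correctness of the testing algorithm}

Let $p(v)$ be the probability that the box test rejects at $v$.

\begin{lemma}\label{lem:closed}
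There is a closed set $A_1$ that differs from $A$ over at most $4\delta N+7\sum_v p(v)$ cells.
\end{lemma}
\begin{proof}
For an occupied, undiscarded cell $v$, let $z(v)$ be the number of wrong cells in $R_v$. Let $y(v)$ be the length of the run of the cross that is parallel to the separator, so that $|R_v|\le y(v)s(v)$. Call $v$ \emph{good} if none of (a)--(c) occurs and $z(v)\le y(v)/2$. Otherwise call it \emph{bad}. Step (d) finds a wrong cell with probability at least $1-e^{-z(v)/y(v)}$. Hence $p(v)\ge1/3$ for every bad cell.

Let $v$ be good. By (c), the cells of $D(v)$ adjacent to $R_v$ are unoccupied. Consider the $y(v)$ cells $v'$ of the run parallel to the separator. All of them have $D(v')=D(v)$. For at least half of them, the perpendicular line through $v'$ has no wrong cell, and then $R_{v'}=R_v$ and $B_{v'}=B_v$. Each of these has $p(v')\ge z(v)/(2y(v))$. Therefore
\begin{equation}\label{eq:fill}
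z(v)\le4\sum_{v'\in R_v}p(v').
\end{equation}

Next we show that, for good $v$ and $w$, either $R_v$ and $R_w$ are nested, or they are disjoint and $B_v,B_w$ are at distance at least $3$. This is clear if $D(v)$ and $D(w)$ are disjoint, so assume $D(w)\subseteq D(v)$. The frame of $w$ is connected and occupied, so it avoids the cells adjacent to $R_v$. It therefore lies inside $R_v$ or misses $R_v$. In the first case $R_w\subseteq R_v$. In the second case, since $R_v$ is connected, it lies inside $R_w$ or is disjoint from $R_w$.

Suppose they are disjoint. No cell of $R_w$ is adjacent to $R_v$, as it would belong to the frame of $w$. Consequently, every cell of $R_w$ at distance $2$ from $R_v$ belongs to that frame. Over such cells $B_w$ agrees with $A$, so condition (c) for $v$ gives the required distance.

Choose one good cell $v$ for each maximal rectangle $R_v$ of a good cell, and let $A_1$ be the union of the corresponding sets $B_v$. It is closed. Inside the chosen rectangles, \eqref{eq:fill} bounds the number of differences by $4\sum p(v)$. Outside them, every occupied cell is discarded or bad, and there are at most $3\sum p(v)$ bad cells.
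\end{proof}

\begin{lemma}\label{lem:sound}
If Algorithm~\ref{alg:two} rejects with probability less than $0.9$, then $A$ differs from an equilibrium on $O(\delta N)$ vertices.
\end{lemma}
\begin{proof}
Each of Steps 1--3 rejects with probability at most $\delta$ in a single round. By Step 4, one of the two kinds of special vertices has density at most $\delta$. By symmetry, let these be the column vertices. Lemma~\ref{lem:closed} gives a closed set $A_1$ with $|A\triangle A_1|=O(\delta N)$.

\emph{Restoring wraparound lines.}
Let $U$ be the union of the horizontal tracks on which more than half of the vertices are row vertices. Call a vertex \emph{exceptional} if it is a row vertex outside $U$, or lies in $U$ and is not a row vertex. A track with a fraction $f$ of row vertices has a fraction $\min(f,1-f)\le2f(1-f)$ of exceptional ones. By Step 3, there are $O(\delta N)$ exceptional vertices.

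If $n$ is odd, then $U$ is empty, because a track contains the partner of each of its vertices and two partners cannot both be row vertices. If $n$ is even, each track is closed. Any two tracks of $U$ have row vertices over a common column, so they are at distance at least $3$. Thus $U$ is closed.

Let $Z$ be the set of vertices within distance $2$ of $U$. Every vertex of $A\cap(Z\setminus U)$ is within distance $2$ of an exceptional vertex, and every vertex of $U\setminus A$ is exceptional. Hence $|A_1\cap(Z\setminus U)|$ and $|U\setminus A|$ are $O(\delta N)$.

From each component $C$ of $A_1$, delete every row in which $C$ meets $Z$. Then add $U$, and call the result $A_2$. A track in row $r$ puts all of rows $r-1,r,r+1$ in $Z$, and nothing beyond rows $r\pm2$. So what remains of $C$ is its part outside some intervals of at least three rows, which is closed. It follows that $A_2$ is closed, and that the tracks of $U$ are among its components.

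By Claim~\ref{cl:box}, every cell of a deleted row of $C$ carries a vertex of $C\cap Z$. If the cell loses a vertex that is not restored by $U$, then it carries a vertex of $C\cap(Z\setminus U)$. Therefore $|A\triangle A_2|=O(\delta N)$.

\emph{Enforcing the degree condition.}
Delete from $A_2$ every component that has a vertex of degree less than $2$. The result is an equilibrium. By Claim~\ref{cl:box}, each deleted component is a horizontal path, a vertical path, or a pair of partners.

Let $x$ be a deleted vertex such that $A$ and $A_2$ agree within distance $3$ of $x$. All but $O(\delta N)$ deleted vertices are of this kind. If $x$ is within distance $2$ of an end of its path, that end is a violated vertex of $A$. Otherwise $x$ is a column vertex or a row vertex outside $U$. Each possibility accounts for $O(\delta N)$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
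For $c$ large enough, Lemma~\ref{lem:sound} shows that an $\eps$-far configuration is rejected with probability at least $0.9$. Stop and accept if the number of queries exceeds ten times the bound on its expectation. This lowers the rejection probability by at most $0.1$.
\end{proof}

\section{Testing configuration stability under the Majority rule}\label{sec:maj}

Here we deduce Theorem~\ref{thm:maj} from Proposition~\ref{prop:seal}. Let $\delta=1/\lceil c/\eps\rceil$ for a sufficiently large constant $c$. Let $H$ be as in the proposition, and put $K=H/\delta$ and $\eta=\delta/K^2$.

\subsection{Sealed sets and walls}

\begin{lemma}\label{lem:extend}
The colors of any family of disjoint sealed sets extend to an equilibrium.
\end{lemma}
\begin{proof}
Start with the set of sealed vertices of color $1$, and keep adding any vertex that has three neighbors in the current set. No sealed vertex of color $0$ is ever added, since the first one would have at most two neighbors in the set. Color the final set $1$ and everything else $0$.
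\end{proof}

We say there is a \emph{row wall} at $(r,j)$ if the cells $(r,j)$ and $(r+1,j)$ form a wall. \emph{Column walls} are defined symmetrically. A \emph{band} is a set of consecutive rows, possibly all of them.

\begin{observation}\label{obs:wall}
In an equilibrium, a row wall at $(r,j)$ implies a row wall at $(r,j')$ for all $j'$. Row walls and column walls do not coexist. The vertices over a band between two row walls form a sealed set.
\end{observation}
\begin{proof}
A vertex over a cell of a wall disagrees with its partner and with its neighbor across the wall. It therefore agrees with its other three neighbors, which makes the wall continue in both directions. Where a row wall met a column wall, two adjacent vertices would have to both agree and disagree. Finally, no vertex has a neighbor of its own color across a wall.
\end{proof}

\subsection{The band test}

A \emph{sealing} of a band is a coloring of all vertices over it that is sealed. The all-$0$ coloring is one.

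\begin{lemma}\label{lem:band}
For a band of $h$ rows there is a test with $O(h(h+\log(1/\delta)))$ queries and the following properties. It never rejects if $\chi_\sigma$ is a sealing of the band. If it rejects with probability $\rho$, then $\chi_\sigma$ differs from a sealing over $O((\rho+\delta)hn)$ cells of the band.
\end{lemma}
\begin{proof}
Let $L=4^h/\delta$. Split $[0,n]$ into \emph{blocks} with integer endpoints and lengths between $L$ and $2L$, using a single block if $n<2L$. Bisect each block recursively down to unit intervals. An interval $[a,b]$ of this hierarchy is \emph{consistent} if some sealing agrees with $\chi_\sigma$ on the columns $0,a,a+1,b,b+1$ (modulo $n$). We call such a sealing a \emph{witness}.

The test picks a uniform unit interval, and rejects if some interval of the hierarchy containing it is inconsistent. It reads $O(\log L)$ columns. The inconsistent intervals cover a total length of $\rho n$. If no block is consistent, then $\rho=1$ and there is nothing to prove.

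Call a column \emph{satisfied} if each of its vertices has three neighbors of its own color over the band. Inside each consistent block, take the parents of the maximal inconsistent intervals, and keep the maximal ones among these parents. They are consistent, have disjoint interiors, and have total length at most $3\rho n$ over all blocks. For each such $[a,b]$, copy columns $a,\dots,b+1$ from its witness. Only columns $a+2,\dots,b-1$ can change. Now, for every unit interval $[j,j+1]$ of a consistent block, the columns $j,j+1,j+2$ agree with one witness, so column $j+1$ is satisfied. If there is only one block, we have a sealing.

Otherwise we must join the blocks. Identify the columns $0,1,\dots,n$ with one another along horizontal edges. Let $u$ be the coloring of column $0$, and let $u'$ be the same coloring read at position $n$. (For odd $n$ the partners are exchanged.) Form an undirected graph on the at most $4^h$ column colorings, joining two of them if they are consecutive in some sealing.

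A satisfied column stays satisfied if one of its neighboring columns is replaced by a copy of itself. Hence a walk in this graph, with every entry written at least twice, is a sequence of satisfied columns. The witnesses show that $u'$ and all columns of the repaired blocks are connected to $u$.

Fill each inconsistent block with copies of $u$. In each consistent block, replace the first and last $2\cdot4^h+2$ columns by doubled walks from $u$ and back to $u$. At the end of the last block, use a doubled walk that ends in $u'$ instead. This gives a sealing, and changes $O((\rho+\delta)n)$ further columns.
\end{proof}

\subsection{The testing algorithm}

If $m\le K$, run the band test on the whole torus $\lceil10/\delta\rceil$ times. A sealing of the whole torus is an equilibrium, so Lemma~\ref{lem:band} proves the theorem in this case. The case $n\le K$ is symmetric. From now on $m,n>K$.

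\begin{algorithm}[tester for Majority]\label{alg:maj}
Repeat the following steps $\lceil10/\eta\rceil$ times, and accept if none rejects.
\begin{enumerate}
\item Choose a uniform vertex. Reject if it is violated.
\item Choose a row $r$ and columns $j,j'$ uniformly and independently. Reject if there is a row wall at exactly one of $(r,j)$ and $(r,j')$.
\item Choose $h\in\{1,\dots,K\}$ uniformly. If there are row walls at $(r,j)$ and $(r+h,j')$, run the band test on rows $r+1,\dots,r+h$.
\item Perform Steps 2 and 3 with rows and columns exchanged.
\item Reject if both a row wall and a column wall have been seen so far.
\end{enumerate}
\end{algorithm}

\subsection{Correctness of the testing algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:maj}]
The number of queries is $\mathrm{poly}(K)=2^{O(\eps^{-5}\log(1/\eps))}$. By Observation~\ref{obs:wall}, stable configurations are always accepted. Suppose that $\sigma$ is rejected with probability less than $2/3$. Then each of Steps 1--4 rejects with probability at most $\eta$ in a single round. By Step 5 and symmetry, we may assume that there are at most $\eta N$ column walls.

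Call $r$ a \emph{wall row} if there is a row wall at $(r,j)$ for more than half of the columns $j$. By Step 2, the other rows have at most $\eta N$ row walls in total. Cut the torus between $r$ and $r+1$ for every wall row $r$. This divides it into bands, with a single band if there is no wall row. A band is \emph{thin} if it has at most $K$ rows, and \emph{thick} otherwise.

Step 3 selects each thin band $S$ with probability at least $1/(4mK)$. If $\rho_S$ is the rejection probability of its band test, then $\sum_S\rho_S\le4mK\eta$. By Lemma~\ref{lem:band}, all thin bands can be sealed by changing $O(K^2\eta N+\delta N)=O(\delta N)$ cells.

Pack each thick band with disjoint $H\times H$ squares, leaving at most a $2\delta$ fraction of it uncovered. At most $4\eta N$ of these squares contain a violated vertex or a wall, and they cover at most $4\eta H^2N\le4\delta N$ cells. The other squares carry legal patterns, and we apply Proposition~\ref{prop:seal} to each.

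We obtain disjoint sealed sets that reproduce $\chi_\sigma$ over all but $O(\delta N)$ cells. By Lemma~\ref{lem:extend}, they extend to an equilibrium. For $c$ large enough, $\sigma$ is therefore not $\eps$-far.
\end{proof}

\section{Proof of the Majority structural result}\label{sec:seal}

We write $c,d$ for fixed letters, $\bar c=1-c$, and $T$ for a toggling letter. Checking the two layers separately shows that a pattern is legal if and only if the following hold, counting only neighbors inside the pattern.
\begin{description}
\item[(W)] No $P$ is adjacent to a $Q$.
\item[(T)] A toggling letter has at most one neighbor $0$ and at most one neighbor $1$.
\item[(F)] A fixed letter $c$ has at most two neighbors in $\{\bar c,P\}$ and at most two in $\{\bar c,Q\}$.
\end{description}
These conditions are invariant under exchanging $0$ with $1$, under exchanging $P$ with $Q$, and under the symmetries of the grid.

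\subsection{Moves and seeds}

A \emph{word} is a legal pattern with one row. Equivalently, it has no factor (consecutive subword) $PQ$, $QP$ or $cTc$. A \emph{move} $u\to v$ is a pair of words that form a legal two-row pattern.

A neighbor with the same letter never counts against (W), (T) or (F). So, if $u_0$ is the top row of a legal pattern and $u_0\to u_1\to\dots\to u_r$, then adding the rows $u_0,u_1,u_1,\dots,u_r,u_r$ on top keeps the pattern legal. The same holds on the other three sides.

All moves below are justified by the next observation, which is read off from (W), (T) and (F).

\begin{observation}\label{obs:move}
Let $u,v$ be words of the same length, with no position holding $P$ in one and $Q$ in the other. Then $u\to v$ is a move if, at every position where they differ and in each of the two words, the letter is
\begin{itemize}
\item fixed, and has an equal neighbor or has the two neighbors $P$ and $Q$; or
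\item toggling, and has no neighbor equal to the letter at that position in the other word.
\end{itemize}
\end{observation}

\begin{definition}[open interval, seed]
An \emph{open interval} is a factor $x\,c^r\,y$ with $r\ge2$ in which all letters are fixed. Its \emph{endpoints} are $x$ and $y$, and its \emph{interior} is $c^r$. A \emph{seed} is a word of length at most $20$ that can be turned into a word containing an open interval by at most four moves, none of which changes its first two or last two letters.
\end{definition}

The interior of an open interval can be complemented in one move. The moves of a seed can be performed inside any word containing it, and those of disjoint seeds can be performed simultaneously.

\subsection{Auxiliary claims}

\begin{claim}\label{cl:grow}
In at most five moves, an open interval can be extended so that its right endpoint is the next fixed letter. Only letters strictly between the new endpoints change. If no fixed letter follows, at most five moves turn everything to the right of the left endpoint into $0$s, and change nothing else.
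\end{claim}
\begin{proof}
Let $c$ be the right endpoint, and first give the interior the color $c$. If the next letter is fixed, we are done. If there is no next letter, complement the run $c^{r+1}$ if necessary. Otherwise the word continues with $T^s d$ for some $s\ge1$, and we use
\[
x\,c^r\,c\,T^s d\;\to\;x\,\bar c^{\,r}\,T^{s+1}d\;\to\;x\,d^r\,T^{s+1}d\;\to\;x\,d^r\,\bar d^{\,s+1}d\;\to\;x\,d^{r+s+1}d .
\]
If the toggling run reaches the end of the word, use the same moves with $d=0$ and the last letter omitted.
\end{proof}

A word is \emph{$\ell$-rich} if it has length at least $\ell$ and each of its factors of length $\ell$ contains a seed.

\begin{claim}\label{cl:clear}
An $\ell$-rich word can be turned into the all-$0$ word in $O(\ell)$ moves. A word $u$ that begins with $0000$ and ends with $0$ can be turned into the all-$0$ word in $O(|u|)$ moves that do not change its first or last letter.
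\end{claim}
\begin{proof}
For the first statement, choose disjoint seeds that leave gaps of length $O(\ell)$, also at the two ends. Turn them into open intervals. By Claim~\ref{cl:grow}, extend each interval until its right endpoint is the left endpoint of the next one, and extend the last one through the end of the word. These extensions can run simultaneously, because they are separated by fixed letters that do not change. Then extend the first interval through the beginning of the word.

After these $O(\ell)$ moves, the word consists of constant fixed stretches of length at least $2$, separated by single fixed letters. Give each stretch the color of the letter that follows it, if any. Now every letter has an equal neighbor, and one move turns all $1$s into $0$s.

For the second statement, extend the initial open interval $0000$ until its right endpoint is the last letter. Then color its interior $0$.
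\end{proof}

\begin{claim}\label{cl:cap}
Suppose a legal pattern has $h$ rows, and its top and bottom rows are $\ell$-rich. Then it can be extended to a sealed rectangle by adding $O(\ell)$ rows above and below and $O(h+\ell)$ columns on each side.
\end{claim}
\begin{proof}
By Claim~\ref{cl:clear}, add $O(\ell)$ rows above and below so that the first four and last four rows are all $0$. The second part of that claim now applies to the leftmost and rightmost columns. We obtain a legal pattern whose boundary cells are all $0$. A vertex over an inner cell has five neighbors in the rectangle, at most two of them of the other color. A vertex over a boundary cell agrees with its partner and with two neighbors along the boundary.
\end{proof}

\begin{claim}\label{cl:seed}
Every legal $100\times100$ pattern contains a seed in a row or in a column.
\end{claim}
\begin{proof}
Suppose not. We work within distance $15$ of the center, so that all the factors used below fit in the square. The word $cccc$ is an open interval, and $T^8\to TT0000TT$ is a move. Hence runs of a fixed letter have length at most $3$, and runs of a toggling letter have length at most $7$. With these bounds, each sequence below has at most four moves and changes letters in a window of at most $11$ positions. So it exhibits a seed.

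In a given row or column, call a toggling letter \emph{lone} if both its neighbors in that line are fixed. Call a maximal run of a fixed letter \emph{loose} if it has no lone neighbor, and it either has length at least $2$ or lies between $P$ and $Q$.

\smallskip
(1) \emph{There is no factor $d\,T^r d$ with $r\ge2$.} Indeed, it moves to the open interval $d\,\bar d^{\,r}d$.

\smallskip
(2) \emph{There is no loose run.} A loose run between two fixed letters gives an open interval. Otherwise it is adjacent to a run $T^r$ with $r\ge2$, which has a fixed letter $d$ on its other side. A loose run can be complemented in one move, so we can give it the color $d$ and continue as in (1).

\smallskip
(3) \emph{Every maximal run $c^r$ with $r\ge2$ has length exactly $2$, and lies between a lone $P$ and a lone $Q$.} By (2), the run has a lone neighbor. By symmetry and (T), it occurs in a factor $\bar c\,P\,c^r y$. We exclude the other cases as follows.
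\begin{itemize}
\item If $y=\bar c$, move to $\bar c\,P^{r+1}\bar c$ and continue as in (1).
\item If $y=P$, move to $\bar c\,P^{r+2}$ and then to $\bar c\,cc\,P^{r}$. The run $cc$ is loose, and we continue as in (2).
\item If $y=Q$ and $r=3$, use $\bar c\,P\,ccc\,Q\to\bar c\,PP\,\bar c\,QQ$ and continue as in (1).
\item If $y=Q$ is not lone and $r=2$, use $\bar c\,P\,cc\,QQ\to\bar c\,PP\,\bar c\,QQ$ and continue as in (1).
\end{itemize}

\smallskip
(4) \emph{No fixed letter has an equal neighbor.} By (T) and (W), a letter that is lone in its row equals both its vertical neighbors, and a letter that is lone in its column equals both its horizontal neighbors. Suppose there is a run as in (3). We may assume that it is horizontal and that the lone $P$ is immediately to the left of its cell $f$, whose letter is $c$.

The cells above and below that $P$ are $P$. So neither vertical neighbor of $f$ is $Q$, and by (F) one of them, say $f'$, is $c$. The left neighbors of $f$ and $f'$ are both $P$. By (3) applied to the column, there is a $Q$ directly above or below the run $\{f,f'\}$ that is lone in the column. Its left neighbor is $Q$ and is adjacent to one of those two $P$s. This contradicts (W).

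\smallskip
Finally, take a fixed cell $f$ within distance $8$ of the center. By (4) and (F), it has two neighbors $P$ and two neighbors $Q$. Let $g$ be any neighbor of $f$. At least one of the two neighbors of $f$ in the perpendicular direction has the other toggling letter. By (W), the diagonal cell adjacent to both that neighbor and $g$ is fixed.

By (T), $g$ has at most two fixed neighbors. These are $f$ and that diagonal cell. So $g$ is not lone in the line through $f$ and $g$. Also, only one of the two perpendicular neighbors has the other toggling letter, since otherwise $g$ would have three fixed neighbors. It follows that opposite neighbors of $f$ have different letters. Thus $f$ is a loose run in its row, contradicting (2).
\end{proof}

\subsection{The Proof of Proposition~\ref{prop:seal}}

We may assume that $\delta$ is smaller than a suitable constant, since otherwise the statement is trivial. Put $k=\delta^{-2}$, $J=\delta^{-5}$ and $L_j=100k^j$, so that $H=L_J$.

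\emph{Choosing the scale.}
Mark each cell at which a horizontal seed begins. Divide every row into aligned \emph{segments} of length $L_j$, for $0\le j\le J$. A segment of level $j\ge1$ has $k$ children of level $j-1$. It is \emph{full} if every child contains a marked cell. It is \emph{deficient} if it contains a marked cell but is not full.

Choose a child with no marked cell in each deficient segment. The chosen children are disjoint, even across levels, because the parent of each contains a marked cell. Hence the fractions of deficient segments at levels $1,\dots,J$ sum to at most $k$. The same holds for columns and vertical seeds. So there is a level $j$ at which the row fraction and the column fraction sum to at most $2k/J=2\delta^3$. Put $L=L_j$ and $t=L/k=\delta^2L$.

\emph{Finding full lines.}
Tile the pattern with $L\times L$ squares. On average, a square contains at most $2\delta^3L$ deficient row and column segments of level $j$. Divide each square into $k$ horizontal slabs of height $t$, and also into $k$ vertical slabs of width $t$.

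Suppose that some horizontal slab has no full row and some vertical slab has no full column. Their intersection contains $t/100$ squares of side $100$ in disjoint rows and columns. By Claim~\ref{cl:seed}, each contains a seed, and the segment through that seed is deficient. The $L\times L$ square then has at least $\delta^2L/100$ deficient segments. This can happen for at most a $200\delta$ fraction of the squares, which we ignore.

\emph{Sealing.}
In any other square we may assume, by symmetry, that every horizontal slab has a full row. A full row is $3t$-rich, since every factor of length $3t$ contains a whole child and the next $20$ letters. Divide the square into $1/\delta$ strips of height $\delta L$, each made of $1/\delta$ slabs.

Let $c_1$ be a large constant. In each strip, choose a full row in the $c_1$-th slab from the top and another in the $c_1$-th slab from the bottom. Take the rectangle bounded by these rows, and remove $c_1\delta L$ columns from each end. It covers all but an $O(\delta)$ fraction of the strip. Claim~\ref{cl:cap} extends it to a sealed rectangle by adding $O(t)$ rows and $O(\delta L)$ columns. For $c_1$ large enough, the sealed rectangle stays inside the strip. These sealed rectangles are disjoint, and reproduce the pattern on all but $O(\delta H^2)$ cells. \qed

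\appendix
\section{A lower bound for every Threshold-2 tester}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. Write $f^{(r)}$ for the $r$-fold iterate of $f$. Define $\Ack_0(x)=x+1$ and $\Ack_{i+1}(x)=\Ack_i^{(x+1)}(x)$, and let $\alpha(x)=\min\{i:\Ack_i(1)\ge x\}$.

\paragraph{A tree of scales.}
For $\ell\ge2$ put $M(\ell)=4^\ell$ and $b(\ell)=4^{M(\ell)}M(\ell)^2$, and define
\[
g_0(\ell)=\ell+1,\qquad g_{i+1}(\ell)=g_i^{(b(\ell))}(2\ell+2).
\]
A node of height $i$ is an integer interval $[\ell,g_i(\ell))$. The children of the node $[\ell,g_{i+1}(\ell))$ are the $b(\ell)$ consecutive nodes of height $i$ that partition $[2\ell+2,g_{i+1}(\ell))$. We use the tree with root $[2,g_d(2))$, where
\[
d=\lfloor(\alpha(1/(16\eps))-6)/2\rfloor=\Omega(\alpha(1/\eps)).
\]

Since $\Ack_2(x)=2^{x+1}(x+1)-1$, we have $b(x)\le\Ack_2^{(3)}(x)\le\Ack_3(x)$ for $x\ge2$. If $g_i\le\Ack_r$ with $r\ge3$, then
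\[
g_{i+1}(x)\le\Ack_{r+1}(b(x))\le\Ack_{r+1}^{(2)}(x)\le\Ack_{r+2}(x).
\]
Hence $g_d(2)\le\Ack_{2d+3}(2)\le\Ack_{2d+4}(1)$, and
\begin{equation}\label{eq:size}
4^{g_d(2)}\le\Ack_{2d+5}(1)<1/(16\eps).
\end{equation}

\paragraph{Two distributions.}
Pack the torus with square \emph{blocks} of side $2^{g_d(2)}$, and set the leftover cells to $0$. Each block independently chooses a path from the root to a leaf, moving to a uniform child at each step. Let $I_0\supset\dots\supset I_d$ be the nodes of the path and $\ell_0<\dots<\ell_d$ their left ends. Put $M_i=M(\ell_i)$, and note that $M_0=16$ and $M_{i+1}\ge2M_i$.

Divide the block into \emph{tiles} of side $2^{\ell_d}$. The last two rows and columns of a tile form its \emph{margin} and are $0$. All other cells of the tile take the value of one uniform bit, chosen independently for each tile. This is the distribution $\mathcal Y$. Its configurations consist of squares of ones at distance at least $3$ from one another, so they are stable.

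For the distribution $\mathcal N$, each block also chooses $i\in\{0,\dots,d-1\}$ uniformly. It becomes \emph{corrupt} with probability $16\eps M_i$, which is less than $1$ by~\eqref{eq:size}. Put $s=2^{\ell_i}$, so that $M_i=s^2$. In a corrupt block, divide each tile into \emph{patches} of side $s^2$. In every patch that avoids the margin, choose one of its $s^2$ aligned $s\times s$ subsquares uniformly, and flip the cells of that subsquare. Since $2^{\ell_d}\ge4s^2$, these patches cover more than half of each tile.

\paragraph{Distance from stability.}
Consider such a patch in a tile with bit $1$, and let $\tau$ be any stable configuration. Suppose that $\tau$ has an all-$1$ row and an all-$1$ column in the patch. Then $\chi_\tau$ gives color $1$ to both vertices over these cells, and closedness makes the whole patch $1$. So $\tau$ differs from our configuration on the $s^2$ flipped cells. Otherwise $\tau$ has a $0$ in every row, or in every column, of the patch, which gives at least $s^2-s$ differences.

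In both cases the patch forces at least $s^2/2$ changes. The expected number of changes forced in a block, divided by its area, is thus at least
\[
16\eps s^2\cdot\frac12\cdot\frac12\cdot\frac{s^2/2}{s^4}=2\eps .
\]
The blocks are independent. For $m,n$ large enough, a sample from $\mathcal N$ is therefore $\eps$-far with probability at least $0.99$.

\paragraph{Coupling.}
Fix a deterministic algorithm that makes at most $q$ queries. Couple its runs on $\mathcal Y$ and $\mathcal N$ as follows. Use the same paths, and choose the flipped cells independently of the bits of $\mathcal Y$. Reveal the bit of a tile when a cell outside its margin is first queried. As long as the runs agree, choose the bit in $\mathcal N$ so that this query gets the same answer in both runs. That bit is still uniform. The runs can then diverge only if, in the $\mathcal Y$-run, some tile has two queried cells of which exactly one is flipped.

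The \emph{separation} of two cells in a block is the least $\lambda$ such that they lie in a common aligned square of side $2^\lambda$. Fix a block, and let $T$ be the number of queries made in it during the $\mathcal Y$-run. Let $E_i$ be the event that two of these queries have separation in $I_i$. If the block chooses $i$, then two cells causing divergence have separation in $(\ell_i,\ell_d]\subseteq I_i$. Also, in a corrupt block each cell is flipped with probability at most $1/M_i$. So, given the paths and the $\mathcal Y$-run, this block causes divergence with probability at most
\[
\frac1d\sum_{i<d}\mathbf 1[E_i]\cdot16\eps M_i\cdot\min(1,T/M_i)=\frac{16\eps}{d}\,X,
\qquad\text{where } X=\sum_{i<d}\mathbf 1[E_i]\min(M_i,T).
\]

\begin{claim}\label{cl:gain}
$\mathbb E[X]\le4\,\mathbb E[T]$.
\end{claim}
\begin{proof}
Condition on the contents of all other blocks. The algorithm becomes a fixed binary decision tree that queries this block. If the tree makes no query, then $X=T=0$. So assume that $T\ge1$ always.

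For $1\le i<d$, let $F_i$ be the event that two of the first $M_{i-1}$ queries have separation in $I_i$. Condition further on $I_0,\dots,I_{i-1}$. The first $M_{i-1}$ levels of the decision tree name fewer than $2^{M_{i-1}}$ cells, and these have fewer than $4^{M_{i-1}}$ separations. The node $I_i$ is uniform among $b(\ell_{i-1})$ disjoint intervals. Hence $F_i$ has conditional probability at most $M_{i-1}^{-2}$.

If no $E_i$ with $i\ge1$ occurs, then $X\le T$. Otherwise let $i<d$ be the largest index for which $E_i$ occurs. Then $X\le T+2M_{i-1}$, and either $F_i$ occurs or $T>M_{i-1}$. In all cases,
\[
X\le3T+2\sum_{1\le i<d}M_{i-1}\mathbf 1[F_i].
\]
The last term has expectation at most $2\,\mathbb E\big[\sum_i1/M_{i-1}\big]\le1/4$, which is less than $T$.
\end{proof}

Summing over the blocks, the two runs diverge with probability at most $64\eps q/d$. By averaging over its coins, the acceptance probabilities of a randomized algorithm on $\mathcal Y$ and $\mathcal N$ differ by at most the same amount. For a tester they differ by at least $2/3-1/3-0.01$. Therefore $q=\Omega(d/\eps)=\Omega(\eps^{-1}\alpha(1/\eps))$. \qed

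\end{document}
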